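\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Sl}{\mathrm{sl}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Flat line bundles and constant scalar curvature]
{Flat line bundles and K\"ahler metrics of constant scalar curvature on ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Apostolov and T\o nnesen-Friedman that a ruled surface $P(E)$ carries a K\"ahler metric of constant scalar curvature exactly when $E$ is polystable. The obstruction comes from Lichnerowicz's integration by parts, applied to a vector field with values in a flat line bundle. The argument treats all genera and all K\"ahler classes at once, and it extends to bundles of any rank.
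\end{abstract}
\maketitle

\section{Introduction}

Let $(M,J)$ be a compact complex manifold with a K\"ahler class $\Omega$. Two classical obstructions to finding a constant scalar curvature (CSC) K\"ahler metric in $\Omega$ come from holomorphic vector fields. By the Matsushima--Lichnerowicz theorem \cite{Lich,Mat}, such a metric forces the Lie algebra of these fields to be reductive, and it also forces the Futaki invariant \cite{Fut} of $\Omega$ to vanish. Neither condition says anything when $M$ has no holomorphic vector fields, and one then usually turns to the much deeper theories of uniqueness and of K-stability.

A basic test case is the bundle of lines $M=P(E)$ of a holomorphic vector bundle $E$ over a compact connected complex curve $\Sigma$. Write $\mu(E)=\deg E/\operatorname{rank}E$ for the {\it slope}. One calls $E$ {\it stable} if every non-zero subbundle of smaller rank has smaller slope, and {\it polystable} if it is a direct sum of stable bundles of equal slope. For surfaces, the existence problem has the following answer.

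\begin{thm}[\cite{AT}]\label{main}
Let $E$ be a holomorphic vector bundle of rank $2$ over a compact complex curve $\Sigma$ of any genus. The surface $M=P(E)$ carries a CSC K\"ahler metric if and only if $E$ is polystable, that is, either stable or a sum of two line bundles of equal degree. When this holds, every K\"ahler class of $M$ contains a locally symmetric CSC K\"ahler metric.
\end{thm}

The existence statement follows from the theorem of Narasimhan and Seshadri \cite{NS}, and the difficulty lies in the converse. This was obtained in genus $0$ by Calabi \cite{Cal}, in genus $1$ by Fujiki \cite{Fuj}, for $c_1(M)\cdot\Omega=0$ by Burns and de Bartolomeis \cite{BdB}, and for $c_1(M)\cdot\Omega\le 0$ in higher genus by LeBrun \cite{LeB}, through Seiberg--Witten theory.

We know of two routes to the general case. Apostolov and T\o nnesen-Friedman \cite{AT} use the two classical obstructions to reduce to simple bundles. They then deform $E$ to a stable bundle, deform the metric with it by a theorem of Fujiki \cite{Fuj}, and contradict the uniqueness of extremal K\"ahler metrics \cite{CT,Do,Mab} (see also \cite{BB}). The second route passes to a rational class by \cite{LS}, and combines the computations of Ross and Thomas \cite[Theorem~5.13]{RT} with the theorem that CSC metrics imply K-polystability \cite{Sto,BDL}. Both routes also lead to the following extension; see \cite[Theorem~1]{ACGT2} for the first, in genus at least $2$, and \cite[Theorem~1]{AK} for an account covering all genera.

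\begin{thm}[\cite{ACGT2,RT}]\label{higher}
Let $E$ have any rank $r\ge 2$. Then $P(E)$ carries a CSC K\"ahler metric if and only if $E$ is polystable, and in that case every K\"ahler class contains a locally symmetric one.
\end{thm}

The aim of this note is to show that the oldest of these tools, the argument of Lichnerowicz, is enough. A rank $2$ bundle which is not stable may give rise to no holomorphic vector field. However, it always gives rise to a nilpotent one with values in a line bundle $F$ of degree zero. Such an $F$ has constant unitary transition functions, so Lichnerowicz's integration by parts still applies. It produces a second holomorphic vector field, with values in $F^{-1}$, and the product of the two corresponding endomorphisms splits $E$. We need no uniqueness theorem, deformation theory, K-stability or Futaki invariant.

\begin{rem}
(1) The computation in Lemma~\ref{lich} is due to Lichnerowicz \cite{Lich}. His theorem has been applied before to untwisted vector fields on projective bundles, for instance in \cite[Lemma~1]{AT} and \cite[\S2]{ACGT1}. Twisting by flat unitary line bundles is a familiar device in Hodge theory, see e.g.\ \cite{GL}. Our contribution is to combine the two ideas and to observe that the result detects polystability. We have not found this in the literature.

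(2) The proof of the `only if' part of Theorem~\ref{main} uses only textbook facts. For the `if' part, and for Theorem~\ref{higher}, we quote the Narasimhan--Seshadri theorem \cite{NS} in the following form: {\it a polystable bundle over a compact curve has a Hermitian metric whose Chern connection is projectively flat, and this connection can be taken flat if the degree is zero.}
\end{rem}

\section{Proof of Theorem~\ref{main}}

Let $\pi\colon M=P(E)\to\Sigma$ be the projection, with fibres $M_x$.

We first recall the standard proof of the `if' part. If $E$ is polystable, then by \cite{NS} the surface $M$ is a quotient of $\widetilde\Sigma\times\C P^1$ by $\pi_1(\Sigma)$, acting on the second factor through $PU(2)$. The Fubini--Study form $\omega_{FS}$ and a constant curvature K\"ahler form $\omega_\Sigma$ of the base both define closed forms on $M$. For $\alpha,\beta>0$, the form $\alpha\omega_{FS}+\beta\omega_\Sigma$ is K\"ahler and locally symmetric, hence CSC. By Leray--Hirsch, any K\"ahler class is $\alpha[\omega_{FS}]+\beta[\omega_\Sigma]$ for some real $\alpha,\beta$. The area of a fibre gives $\alpha>0$, and the volume of $M$ then gives $\beta>0$.

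\smallskip
We turn to the `only if' part. Vector fields are of type $(1,0)$. Given a K\"ahler form $\omega=ig_{j\bar k}\,dz^j\wedge d\bar z^k$ and a smooth complex function $f$, we define the vector field $X_f=g^{j\bar k}f_{\bar k}\,\partial_j$, so that
\begin{equation}\label{grad}
\iota_{X_f}\omega=i\dbar f .
\end{equation}
It is holomorphic exactly when $\nabla_{\bar k}\nabla_{\bar j}f=0$ for all $j,k$.

A holomorphic line bundle $F$ is {\it flat unitary} if it is equipped with local holomorphic frames, called {\it flat frames}, which differ on overlaps by constants of modulus one. Every line bundle of degree zero on $\Sigma$ has such frames. Indeed, solving a Poisson equation rescales any Hermitian metric on it to a flat one, and one takes the local parallel sections of unit length. In flat frames, a section $f$ of $F$ is given by local functions. Linear differential operators can be applied to these, because the transition functions are constant. In particular $X_f$ is a vector field with values in $F$. The conjugate functions define a section $\bar f$ of $F^{-1}$, because the transition functions have modulus one.

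\begin{lemma}\label{lich}
Let $F$ be a flat unitary line bundle over a compact CSC K\"ahler manifold $M$, and let $f$ be a smooth section of $F$. If $X_f$ is holomorphic, then so is $X_{\bar f}$.
\end{lemma}

\begin{proof}
We use a unitary frame of the tangent bundle and sum over repeated indices. Put $\Delta=\nabla_j\nabla_{\bar j}$, let $R_{j\bar k}$ be the Ricci tensor, and let $s=R_{k\bar k}$. The Ricci and Bianchi identities read
\[
\nabla_j\nabla_{\bar k}\nabla_{\bar j}f=\nabla_{\bar k}\Delta f+R_{j\bar k}\nabla_{\bar j}f,
\qquad \nabla_kR_{j\bar k}=\nabla_js .
\]
Since $s$ is constant, they give
\[
\LL f:=\nabla_k\nabla_j\nabla_{\bar k}\nabla_{\bar j}f=\Delta^2f+R_{j\bar k}\nabla_k\nabla_{\bar j}f .
\]
The operator on the right is real. If $X_f$ is holomorphic, then $\LL f=0$, and therefore $\LL\bar f=0$. Any expression bilinear in $f$ and $\bar f$ is independent of the flat frame, so we may integrate by parts twice on $M$:
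\[
0=\int_M f\,\LL\bar f\,d\mu_g
=\int_M(\nabla_j\nabla_kf)(\nabla_{\bar k}\nabla_{\bar j}\bar f)\,d\mu_g
=\int_M\sum_{j,k}|\nabla_{\bar k}\nabla_{\bar j}\bar f|^2\,d\mu_g .\qedhere
\]
\end{proof}

Now let $\omega$ be any K\"ahler form on $M=P(E)$, and let $\Sl(E)$ be the bundle of trace-free endomorphisms of $E$. The infinitesimal action is a complex linear isomorphism from $\Sl(E_x)$ to the space of holomorphic vector fields on $M_x$. It identifies local holomorphic sections of $\Sl(E)$ with {\it vertical} holomorphic vector fields, meaning those tangent to the fibres. For a function $f$ on $\pi^{-1}(U)$, with $U\subset\Sigma$ open, we put
\[
m(f)(x)=\int_{M_x}f\,\omega ,\qquad x\in U .
\]

\begin{lemma}\label{potential}
{\rm (i)} If $X_f$ is holomorphic on $\pi^{-1}(U)$ and $m(f)=0$, then $X_f$ is vertical.

{\rm (ii)} Every vertical holomorphic vector field on $\pi^{-1}(U)$ equals $X_f$ for a unique $f$ with $m(f)=0$.
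\end{lemma}

\begin{proof}
Suppose that $X=X_f$ is holomorphic. Holomorphic functions on the fibres are constant, so $X$ projects to a vector field $V$ on $U$. Let $\pi_*$ denote integration over the fibres, so that $m(f)=\pi_*(f\omega)$. By \eqref{grad},
\begin{equation}\label{push}
i\dbar\,m(f)=\pi_*(\iota_X\omega\wedge\omega)=\tfrac12\,\pi_*(\iota_X\omega^2)=\tfrac12\,\iota_V\,\pi_*(\omega^2).
\end{equation}
As $\pi_*(\omega^2)$ is an area form on $\Sigma$, the field $X$ is vertical if and only if $m(f)$ is holomorphic. This proves (i).

In (ii), two solutions differ by a holomorphic function. This is constant on each fibre, and so it vanishes by the normalization. Given uniqueness, it suffices to prove existence when $U$ is a disc and $\pi^{-1}(U)\cong U\times\C P^1$. For a holomorphic field $X$ the $(0,1)$-form $\iota_X\omega$ is $\dbar$-closed. Since $H^{0,1}(U\times\C P^1)=0$, we have $X=X_f$ for some $f$. If $X$ is vertical, then $m(f)$ is holomorphic by \eqref{push}. The area $m(1)$ of the fibres is constant, so $f-\pi^*m(f)/m(1)$ is the required function.
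\end{proof}

\begin{lemma}\label{positive}
Let $a\in\Sl_2(\C)$ be non-zero. Suppose that the vector field of $a$ on $\C P^1$ equals $X_u$, for some K\"ahler metric and some real function $u$. Then $\tr(a^2)>0$.
\end{lemma}

\begin{proof}
The function $u$ is not constant, so a maximum point and a minimum point of $u$ are two distinct zeros of $X_u$. These are eigenlines of $a$. Hence $a$ is diagonalizable, with eigenvalues $\pm\lambda\neq0$, and $X_u=2\lambda w\,\partial_w$ in a suitable affine coordinate $w$. In other words, $u_{\bar w}=2\lambda w\,g_{w\bar w}$. Differentiating at $w=0$ gives $u_{w\bar w}(0)=2\lambda\,g_{w\bar w}(0)$. Thus $\lambda$ is real, and $\tr(a^2)=2\lambda^2>0$.
\end{proof}

The three lemmas combine to give our obstruction.

\begin{prop}\label{dual}
Suppose that $P(E)$ carries a CSC K\"ahler metric, and let $F$ be a line bundle of degree zero on $\Sigma$. For every non-zero $A\in H^0(\Sigma,\Sl(E)\otimes F)$ there is a section $B\in H^0(\Sigma,\Sl(E)\otimes F^{-1})$ with $\tr(AB)\equiv1$.
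\end{prop}

\begin{proof}
In each flat frame of $F$, the section $A$ is a vertical holomorphic vector field. By Lemma~\ref{potential}(ii) this field is $X_f$ for a unique $f$ with $m(f)=0$. By uniqueness, these local functions form a section $f$ of $\pi^*F$. The field $X_{\bar f}$ is holomorphic by Lemma~\ref{lich}. Since $m(\bar f)=0$, it is vertical by Lemma~\ref{potential}(i). It therefore corresponds to a holomorphic section $B$ of $\Sl(E)\otimes F^{-1}$.

Choose $x$ with $A(x)\ne0$, and write $f=u+iv$, with $u$ and $v$ real, in a flat frame near $x$. The fields $X_u$ and $X_v$ are linear combinations of $X_f$ and $X_{\bar f}$, so they are vertical and holomorphic. Let $a,b\in\Sl(E_x)$ correspond to their restrictions to $M_x$. Then $A(x)=a+ib$ and $B(x)=a-ib$, so
\[
\tr(AB)(x)=\tr(a^2)+\tr(b^2).
\]
As $X_u$ and $X_v$ are tangent to $M_x$, equation \eqref{grad} for $u$ and $v$ restricts to $M_x$ with its induced metric. Since $a$ and $b$ are not both zero, Lemma~\ref{positive} gives $\tr(AB)(x)>0$. The holomorphic function $\tr(AB)$ on $\Sigma$ is thus a positive constant, and we divide $B$ by it.
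\end{proof}

We can now finish the proof. Suppose that $M$ carries a CSC K\"ahler metric and that $E$ is not stable. Then $E$ has a line subbundle $L$, with quotient $Q=E/L$, such that
\[
d=\deg L-\deg Q\ge0 .
\]
Fix a point $p\in\Sigma$. The line bundle $F=L^{-1}\otimes Q\otimes\cO(dp)$ has degree zero. Using the canonical section of $\cO(dp)$, we form the composition
\[
A\colon\ E\longrightarrow Q\longrightarrow Q\otimes\cO(dp)=L\otimes F\longrightarrow E\otimes F .
\]
It is not identically zero. It kills $L$ and takes values in $L\otimes F$, so it is trace-free. Proposition~\ref{dual} provides $B$ with $\tr(AB)\equiv1$.

In particular $A(p)\neq0$, which forces $d=0$. Moreover, $AB$ is a holomorphic endomorphism of $E$ with image in $L$ and trace $1$, so it is a projection onto $L$. Hence $E\cong L\oplus Q$ with $\deg L=\deg Q$, and $E$ is polystable. \qed

\section{Proof of Theorem~\ref{higher}}

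Put $n=r-1$. The `if' part is proved as before, with $\C P^n$ and $PU(r)$ in place of $\C P^1$ and $PU(2)$. For the converse, assume that $P(E)$ carries a CSC K\"ahler metric. We now allow $F$ to be a flat unitary {\it vector} bundle. A section $f$ then has components $f_\nu$ in a flat unitary frame, and $\bar f$ is a section of $F^*$. The three lemmas adapt as follows.

In Lemma~\ref{lich} we integrate $\sum_\nu f_\nu\LL\bar f_\nu$. In Lemma~\ref{potential} we put $m(f)=\pi_*(f\omega^n)$, and the last term of \eqref{push} becomes $\frac1{n+1}\iota_V\pi_*(\omega^{n+1})$. For Lemma~\ref{positive} on $\C P^n$, note that the real part of $iX_u$ is holomorphic and Hamiltonian, hence Killing. So $\{\exp(ita):t\in\R\}$ lies in a compact subgroup of $SL_r(\C)$. It follows that $a$ is diagonalizable with real eigenvalues, and again $\tr(a^2)>0$.

The proof of Proposition~\ref{dual}, applied to each component, now shows that for every non-zero $A\in H^0(\Sigma,\Sl(E)\otimes F)$ there is $B\in H^0(\Sigma,\Sl(E)\otimes F^*)$ with $\sum_\nu\tr(A_\nu B_\nu)\equiv1$.

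Let $W$ be a stable bundle of degree zero and $A\colon W\to\Sl(E)$ a non-zero holomorphic map. By \cite{NS} we may take $F=W^*$ above. Through the trace form, $B$ becomes a map $\Sl(E)\to W$, and $B\circ A$ has trace $1$. Endomorphisms of a stable bundle are scalar, so $B\circ A$ is invertible. Thus {\it $A$ embeds $W$ as a direct summand of $\Sl(E)$}.

Next, any non-zero bundle $R$ of degree zero contains a stable subsheaf of degree zero. To see this, take a non-zero subsheaf $W$ of degree zero and least possible rank. If $W$ were not stable, it would have a non-zero subbundle of smaller rank and degree $\ge0$. Passing to the kernel of a surjection onto a skyscraper sheaf $\C_p$ lowers the degree by one and preserves the rank. Repeating this, we would contradict the choice of $W$.

Since $\deg\Sl(E)=0$, the last two paragraphs allow us to split off stable summands of degree zero from $\Sl(E)$ until nothing remains. So $\End E=\cO\oplus\Sl(E)$ is polystable of degree zero.

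It is known that this makes $E$ polystable (cf.\ \cite{AB}), and we include the short argument. In a polystable bundle of degree zero, every subbundle has degree $\le0$, and those of degree zero are direct summands. Let $S\subset E$ be a proper non-zero subbundle with $\mu(S)\ge\mu(E)$, and put $Q=E/S$. The subbundle $\Hom(Q,S)\subset\End E$ has slope $\mu(S)-\mu(Q)\ge0$. Hence $\mu(S)=\mu(Q)=\mu(E)$, and $\Hom(Q,S)$ is a direct summand of $\End E$. It is then also a direct summand of the intermediate bundle $\Hom(E,S)$, so the sequence
\[
0\to\Hom(Q,S)\to\Hom(E,S)\to\End S\to0
\]
splits. The identity of $S$ therefore lifts to a holomorphic projection $E\to S$. Thus no subbundle of $E$ has slope greater than $\mu(E)$, and every subbundle of slope $\mu(E)$ is a direct summand. Both properties pass to direct summands, so $E$ is polystable by induction on the rank. \qed

\section{Concluding remarks}

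(1) The vector field used to prove Theorem~\ref{main} becomes single-valued on the abelian covering of $M$ defined by the holonomy of $F$. When this holonomy is finite, Lemma~\ref{lich} is the classical result of Lichnerowicz on that covering. In general the covering is not compact, but the integrands in the proof still descend to $M$. This is how the argument reaches surfaces with no holomorphic vector fields.

(2) Lemma~\ref{lich} is an obstruction on any compact K\"ahler manifold. The fact that the base is a curve matters in the construction of $A$, where a condition on the degree alone makes $F$ flat. Over a base of higher dimension, the analogous twisting bundle need not be flat.

\end{document}
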